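\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ao}{\mathbb{A}^1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\sslash}{/\!\!/}

\begin{document}

\title[Homology of $GL_n$ beyond the stable range]{On the homology of $GL_n$ just beyond the stable range and weak homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range in which the rational homology of $GL_n$ of a non-real field agrees with its $\Ao$-invariant replacement. The two agree up to degree $n+1$. They differ in degree $n+2$ over large fields, including $\mathbb{C}$, and they also differ there with finite coefficients over rational function fields. The proof uses a map from $BGL_n$ of a valued field to the $n$-th symmetric power of the classifying space of the value group. A refinement of this map moves homology classes from low rank to a bounded distance from the stable range. As a consequence, any unbounded improvement of the range in Suslin's rigidity theorem would imply the Friedlander--Milnor conjecture for all $GL_n$ in all degrees.
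\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the homology of $GL_n$ of a field in the first degrees where stability no longer applies. Let $k[\Delta^\bullet]$ be the simplicial ring of polynomial functions on the algebraic simplices over a field $k$. For a linear group $G$, the inclusion of constants induces the \emph{change-of-topology morphism}
\[
H_i(G(k),A)\longrightarrow H_i(BG(k[\Delta^\bullet]),A).
\]
One says that \emph{weak homotopy invariance} holds in degree $i$ if this map is bijective. It holds for $GL_\infty$, because K-theory is homotopy invariant. With finite coefficients and over algebraically closed fields, it is the step needed in Morel's approach \cite{Mo2} to the Friedlander--Milnor conjecture \cite{Mi,FM}.

Hutchinson and Wendt \cite{HW} showed that the morphism is often not injective for $SL_2$ in degree $3$. Their classes come from the action of $k^\times/(k^\times)^2$. They therefore vanish in $GL_2$, and they do not exist over algebraically closed fields. Hutchinson and Wendt asked what happens in higher degrees and for groups of higher rank. Our first result gives the exact range for $GL_n$. The \emph{Kronecker dimension} of a field is its transcendence degree over the prime field, increased by one in characteristic $0$.

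\begin{mainthm}\label{thm:main1}
Let $n\geq2$. Let $k$ be an infinite perfect field of characteristic $\neq2$ in which $-1$ is a sum of squares.
\begin{enumerate}
\item The morphism $H_i(GL_n(k),\Q)\to H_i(BGL_n(k[\Delta^\bullet]),\Q)$ is bijective for $i\leq n+1$. If $k$ is algebraically closed, the same holds for $SL_n$.
\item If $k$ has Kronecker dimension at least $n$, then the morphism is not surjective for $i=n+2$, both for $GL_n$ and for $SL_n$.
\item If $k=k_0(a_1,\dots,a_n)$ with $k_0\supseteq\Q(\sqrt{-1})$, then the conclusion of \textup{(2)} also holds with coefficients $\Z/\ell$, for all primes $\ell$ outside a finite set depending only on $n$.
\end{enumerate}
\end{mainthm}

Our second result shows that the degrees just above the stable range already control the Friedlander--Milnor conjecture. Fix a prime $\ell$. For $GL_n$, the conjecture says that
\[
H^*_{\mathrm{et}}(BGL_{n,k},\Z/\ell)\longrightarrow H^*(GL_n(k),\Z/\ell)
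\]
is bijective for every algebraically closed field $k$ of characteristic $\neq\ell$. Consider the following rigidity statement.

\medskip
\noindent $R(N,i)$: \emph{Let $L$ be algebraically closed of characteristic $\neq\ell$, let $C$ be a smooth connected affine curve over $L$, and let $F\supseteq L$ be a field. Then the evaluation map $H_i(GL_N(F[C]),\Z/\ell)\to H_i(GL_N(F),\Z/\ell)$ at $x\in C(L)$ does not depend on $x$.}
\medskip

Suslin's transfer argument \cite{S2} proves this for $N=\infty$. By stability \cite{S3}, it therefore holds for $i\leq N$.

\begin{mainthm}\label{thm:main2}
Suppose that, for every $c\geq1$, the statement $R(N,N+c)$ holds for infinitely many $N$. Then the Friedlander--Milnor conjecture with coefficients $\Z/\ell$ holds for every $GL_n$ in every degree.
\end{mainthm}

Thus a single counterexample, say for $GL_2$ in degree $100$, would force counterexamples to rigidity for all large $N$, at a fixed distance from the stable range. The unconditional statement behind this is Theorem~\ref{thm:propagate}.

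Both theorems come from one construction. Given a real valuation with value group $\Gamma$, we let $GL_n$ act on the complex of tuples of norms that lie in a common apartment. Recording the values of the norms gives a map from $BGL_n$ to the symmetric power $\SP^n(B\Gamma)$. A symmetric function involving $n+1$ distinct points vanishes on $\SP^n$. This gives relations among stable characteristic classes, analogous to the Cayley--Hamilton identity, and the $\Ao$-invariant homology violates one of them in degree $n+2$. Recording the residue spaces of the norms as well gives Theorem~\ref{thm:main2}.

The same relation shows that $BSL_n(k)^+$ has a Whitehead product of infinite order in $\pi_{n+1}$. Over $\mathbb{C}$, it follows that $n+1$ is exactly the first degree in which the unstable K-theories of Quillen and of Karoubi--Villamayor differ rationally; see Section~\ref{sec:K}.

Several ingredients are due to others. Detecting unstable classes by valuations goes back to Hutchinson's specialization maps \cite{Hu}, on which \cite{HW} rests. The space of norms is that of Goldman and Iwahori \cite{GI}, and the complex of tuples in a common apartment is Monod's flatmate complex \cite{Mon}. Part (1) of Theorem~\ref{thm:main1} is a short deduction from theorems of Suslin \cite{S3}, Galatius--Kupers--Randal-Williams \cite{GKRW} and Asok--Fasel--Hopkins \cite{AFH}. The new work lies in parts (2) and (3) and in Theorem~\ref{thm:main2}.

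We do not prove the Friedlander--Milnor conjecture, and Theorem~\ref{thm:main2} gives no new case of it. The classes of Theorem~\ref{thm:main1} do not contradict it either: the invariants that detect them vanish modulo $\ell$ over algebraically closed fields. We also leave open whether the change-of-topology morphism is injective in degree $n+2$.

\emph{Structure of the paper:} Section~\ref{sec:stab} collects the stabilization results we need. Section~\ref{sec:norms} constructs the map to the symmetric power and the resulting characteristic classes. Theorem~\ref{thm:main1} is proved in Section~\ref{sec:range} and applied to unstable K-theory in Section~\ref{sec:K}. Section~\ref{sec:res} refines the construction, and Section~\ref{sec:FM} deduces Theorem~\ref{thm:main2}.

\section{Group homology made $\Ao$-invariant: rational stabilization}\label{sec:stab}

In this section $k$ is a field as in Theorem~\ref{thm:main1}. We put
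\[
X_n=BSL_n(k[\Delta^\bullet]),\qquad Y_n=BGL_n(k[\Delta^\bullet]).
\]
The determinant gives a fibre sequence $X_n\to Y_n\to Bk^\times$. We write $[a]\in H_1(GL_1(k))$ for the class of $a\in k^\times$, and $\times$ for the product induced by block sum. We use the following known results.

\begin{enumerate}
\item[(a)] The map $H_i(GL_n(k),\Z)\to H_i(GL_{n+1}(k),\Z)$ is bijective for $i\leq n$. For $i=n+1$, its cokernel is identified with $K^M_{n+1}(k)$ by $\{a_1,\dots,a_{n+1}\}\mapsto[a_1]\times\dots\times[a_{n+1}]$ \cite{S3}.
\item[(b)] The map $H_{n+1}(GL_n(k),\Q)\to H_{n+1}(GL_{n+1}(k),\Q)$ is injective \cite{GKRW}.
\item[(c)] There is an equivalence $Y_\infty\simeq BGL_\infty(k)^+$. This is an H-space under block sum, with universal cover $X_\infty$.
\item[(d)] The spaces $X_n$ are simply connected. The homotopy fibre of $X_{j-1}\to X_j$ is $(j-2)$-connected, and its homotopy groups are $\pi_*^{\Ao}(\mathbb{A}^j\setminus0)(k)$. The fibre sequence deloops the one given by the first row map $SL_j\to\mathbb{A}^j\setminus0$. See \cite{Mo1} and \cite[Section 3.1]{HW}.
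\item[(e)] For $j\geq3$, the map $\mathbb{A}^j\setminus0\to K(\Z(j),2j-1)$ given by a generator of motivic cohomology induces isomorphisms on the sheaves $\pi_*^{\Ao}\otimes\Q$ \cite{AFH}. This is where we need $-1$ to be a sum of squares.
\end{enumerate}

\begin{proposition}\label{prop:stab}
Let $n\geq2$.
\begin{enumerate}
\item The map $\pi_i(X_n)\to\pi_i(X_\infty)=K_i(k)$ is surjective for $2\leq i\leq n$, and rationally injective for all $i\geq2$.
\item The map $H_*(Y_n,\Q)\to H_*(Y_\infty,\Q)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Surjectivity follows from the connectivity statement in (d). For injectivity, let $j\geq3$. The quadric $\sum_{i=1}^j x_iy_i=1$ is $\Ao$-equivalent to $\mathbb{A}^j\setminus0$. By Suslin's theorem \cite{S1}, the row $(x_1^{(j-1)!},x_2,\dots,x_j)$ over this quadric is the first row of a matrix in $SL_j$. The self-map of $\mathbb{A}^j\setminus0$ defined by this row multiplies the generator in (e) by $(j-1)!$, so it is bijective on rational homotopy groups. Hence $SL_j\to\mathbb{A}^j\setminus0$ is surjective on rational homotopy groups. By (d), the map $X_{j-1}\to X_j$ is then injective on them.

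(2) The rational Hurewicz map of the H-space $Y_\infty$ is injective. By (1), there is therefore a map from $Y_\infty$ to $P=\prod_{i\geq2}K(\pi_i(X_n)\otimes\Q,i)$ whose restriction to $X_n$ is a rationalization. Together with the determinant it gives a map $Y_n\to P\times Bk^\times$ over $Bk^\times$. This map is a rational homology equivalence on fibres, hence on total spaces, and it factors through $Y_\infty$.
\end{proof}

\section{Norms and their spectra}\label{sec:norms}

In this section $K$ is any field with a valuation $v\colon K^\times\to\R$, and $\Gamma=v(K^\times)$. The valuation need not be discrete or complete.

\subsection{The complex of norms}

A basis $e$ of $K^n$ and a vector $w\in\R^n$ define a \emph{norm}
\[
\alpha\Bigl(\sum c_ie_i\Bigr)=\min_i\,\bigl(v(c_i)+w_i\bigr).
\]
We say that $e$ is \emph{adapted} to $\alpha$. The norms to which $e$ is adapted form the \emph{apartment} $\cA(e)\cong\R^n$.

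\begin{lemma}\label{lem:det}
Let $e$ and $f$ be bases, with $f_j=\sum_ig_{ij}e_i$.
\begin{enumerate}
\item If $\alpha\in\cA(e)$, then $\sum_j\alpha(f_j)\leq v(\det g)+\sum_i\alpha(e_i)$. Equality holds if and only if $\alpha\in\cA(f)$.
\item The set $\cA(e)\cap\cA(f)$ is a closed convex polyhedron in $\cA(e)$, possibly empty.
\item There is a permutation $\pi$ such that $\alpha(f_j)=\alpha(e_{\pi j})+v(g_{\pi j,j})$ for all $j$ and all $\alpha\in\cA(e)\cap\cA(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\pi$ minimizing $\sum_jv(g_{\pi j,j})$. Then
\[
\sum_j\alpha(f_j)\leq\sum_j\bigl(v(g_{\pi j,j})+\alpha(e_{\pi j})\bigr)\leq v(\det g)+\sum_i\alpha(e_i),
\]
where the first inequality holds term by term. If $f$ is adapted, exchanging $e$ and $f$ gives the opposite inequality. This proves equality, and also (3).

Conversely, assume equality. Let $u=\sum c_jf_j$ with $c_j\neq0$ for a given $j$. Applying the inequality to the basis in which $u$ replaces $f_j$ gives $\alpha(u)\leq v(c_j)+\alpha(f_j)$. Together with the ultrametric inequality, this shows that $f$ is adapted.

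For (2), note that the left side in (1) is a concave piecewise linear function of $w$, and the right side is affine.
\end{proof}

Fix a complete flag $F_1\subset\dots\subset F_n=K^n$. Call a basis $f$, and its apartment, \emph{triangular} if $f_1,\dots,f_j$ span $F_j$ for all $j$.

\begin{lemma}\label{lem:cover}
Every apartment is contained in a finite union of triangular apartments. Any finite set of triangular apartments has a common point.
\end{lemma}

\begin{proof}
Let $\alpha\in\cA(e)$. We choose vectors $f_j$ and indices $i_j$ inductively. Let $f_j$ be a nonzero vector of $F_j$ whose $e$-coordinates vanish at $i_1,\dots,i_{j-1}$. Let $i_j$ be an index at which the minimum defining $\alpha(f_j)$ is attained. By induction, $F_{j-1}$ projects isomorphically onto the coordinates $i_1,\dots,i_{j-1}$. So $f_j$ exists, is unique up to a scalar, and does not lie in $F_{j-1}$. In the notation of Lemma~\ref{lem:det} we have $\det g=\pm\prod_jg_{i_j,j}$, so $f$ is adapted to $\alpha$. The apartment $\cA(f)$ depends only on $e$ and the permutation $(i_1,\dots,i_n)$. This proves the first claim.

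Let $f$ and $f'$ be triangular. By Lemma~\ref{lem:det}(1), a norm $\alpha\in\cA(f)$ lies in $\cA(f')$ once all the differences $\alpha(f_j)-\alpha(f_{j+1})$ are large enough. This proves the second claim.
\end{proof}

Let $\cN$ be the simplicial set whose $q$-simplices are the tuples $(\alpha_0,\dots,\alpha_q)$ of norms lying in a common apartment. The group $GL_n(K)$ acts on $\cN$.

\begin{proposition}\label{prop:contr}
The simplicial set $\cN$ is contractible.
\end{proposition}

\begin{proof}
For a set $C$, let $E(C)$ be the simplicial set of all tuples in $C$. It is contractible if $C$ is nonempty, and $E(C)\cap E(C')=E(C\cap C')$. By definition, $\cN$ is the union of the $E(\cA)$ over all apartments $\cA$. Let $\cN'$ be the union over the triangular apartments. It is contractible by Lemma~\ref{lem:cover} and the nerve lemma.

Let $C$ be a nonempty intersection of finitely many apartments. It is a convex polyhedron. The complex $\cN'\cap E(C)$ is the union of the $E(C\cap\cA')$ with $\cA'$ triangular. By Lemma~\ref{lem:cover}, it is the filtered union of those finite subunions for which the sets $C\cap\cA'$ cover $C$. Each such subunion is equivalent to the nerve of a finite cover of $C$ by convex polyhedra, and so is contractible. Hence $\cN'\cap E(C)\to E(C)$ is a weak equivalence for every $C$. By the gluing lemma, so is $\cN'\to\cN$.
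\end{proof}

\subsection{Characteristic classes}

Let $T=E(\R)/\Gamma$, so that $T_q=\R^{q+1}/\Gamma$ with $\Gamma$ embedded diagonally. This is a simplicial abelian group and a model for $B\Gamma$, with base point $0$. The \emph{spectrum} of a simplex of $\cN$ with adapted basis $e$ is
\[
\operatorname{sp}(\alpha_0,\dots,\alpha_q)=\sum_{i=1}^n\bigl[(\alpha_0(e_i),\dots,\alpha_q(e_i))\bigr]\in\SP^n(T_q).
\]
By Lemma~\ref{lem:det}(3), it does not depend on $e$. The map $\operatorname{sp}$ is simplicial and $GL_n(K)$-invariant. By Proposition~\ref{prop:contr}, it defines a homotopy class
\[
\operatorname{sp}\colon BGL_n(K)\simeq\cN_{hGL_n(K)}\longrightarrow\SP^n(T).
\]
Orthogonal sums of norms show that block sum corresponds to addition of multisets. In particular, stabilization corresponds to adding the base point. For $n=1$, we identify $\pi_1(T)$ with $\Gamma$ in such a way that $\operatorname{sp}$ induces $v$. By Lemma~\ref{lem:det}(1), norms extend canonically along extensions of valued fields, so the construction is natural for such extensions.

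Let $A$ be a commutative ring. For $q\geq1$, define a map of simplicial modules, with target the reduced chains on the $q$-th smash power, by
\[
\tau_q\colon A[\SP^n(T)]\to\widetilde A[T^{\wedge q}],\qquad
\sum_{i=1}^n[x_i]\longmapsto\sum_{i_1,\dots,i_q\text{ distinct}}x_{i_1}\wedge\dots\wedge x_{i_q}.
\]
It is compatible with adding the base point. For classes $\theta_1,\dots,\theta_q\in H^*(T,A)$ of positive degree, we pull back their external product along $\tau_q$ and $\operatorname{sp}$. This gives a homomorphism
\[
e(\theta_1,\dots,\theta_q)\colon H_*(GL_\infty(K),A)\longrightarrow A,
\]
compatible with change of coefficients. For $q=0$ we let $e$ be the augmentation.

\begin{proposition}\label{prop:e}
\begin{enumerate}
\item If $n<q$, then $e(\theta_1,\dots,\theta_q)$ vanishes on the image of $H_*(GL_n(K),A)$.
\item If $A=\Q$, then, with Koszul signs,
\[
e(\theta_1,\dots,\theta_q)(x\times y)=\sum_{J\subseteq\{1,\dots,q\}}\pm\,e\bigl((\theta_j)_{j\in J}\bigr)(x)\;e\bigl((\theta_j)_{j\notin J}\bigr)(y).
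\]
\item If $A=\Q$ and $x$ is primitive of positive degree, then
\[
e(\theta_1,\dots,\theta_q)(x)=(-1)^{q-1}(q-1)!\;e(\theta_1\cdots\theta_q)(x).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), the sum defining $\tau_q$ is empty.

The map $H^*(\SP^nT,\Q)\to H^*(T^n,\Q)$ is injective. It sends the class defining $e(\theta_1,\dots,\theta_q)$ to the sum of the products $\operatorname{pr}_{i_1}^*\theta_1\cdots\operatorname{pr}_{i_q}^*\theta_q$ over distinct indices. This gives (2). It also gives
\[
e(\theta_1,\dots,\theta_{q-1})\cup e(\theta_q)=e(\theta_1,\dots,\theta_q)+\sum_{j<q}\pm\,e(\theta_1,\dots,\theta_j\theta_q,\dots,\theta_{q-1}),
\]
where the sign comes from moving $\theta_q$ next to $\theta_j$. Cup products of classes of positive degree vanish on $x$. So (3) follows by induction on $q$; the signs cancel when $\theta_q$ is moved back.
\end{proof}

\section{On the range of weak homotopy invariance}\label{sec:range}

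We now prove Theorem~\ref{thm:main1}, beginning with the positive statement.

\subsection{Degrees at most $n+1$}

\begin{proof}[Proof of Theorem~\ref{thm:main1}(1)]
All homology in this proof is rational. Consider
\[
H_i(GL_n(k))\longrightarrow H_i(Y_n)\longrightarrow H_i(Y_\infty)=H_i(GL_\infty(k)).
\]
The second map is injective by Proposition~\ref{prop:stab}. By (a) and (b), the composite is bijective for $i\leq n$ and injective for $i=n+1$. It remains to prove that the first map is surjective for $i=n+1$. The case just settled, applied to $n+1$, gives $H_{n+1}(GL_{n+1}(k))\cong H_{n+1}(Y_{n+1})$.

The motivic Chern class $c_{n+1}$ maps $Y_{n+1}$ to the space of $k$-points of $K(\Z(n+1),2n+2)$. That space is $n$-connected, with $\pi_{n+1}=K^M_{n+1}(k)$. We obtain a homomorphism
\[
H_{n+1}(Y_{n+1})\to K^M_{n+1}(k)\otimes\Q
\]
which vanishes on the image of $H_{n+1}(Y_n)$. By the Whitney formula, it sends $[a_1]\times\dots\times[a_{n+1}]$ to $\{a_1,\dots,a_{n+1}\}$, up to a fixed sign. By (a), its kernel is the image of $H_{n+1}(GL_n(k))$. Since $H_{n+1}(Y_n)\to H_{n+1}(Y_{n+1})$ is injective, surjectivity follows.

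Now let $k$ be algebraically closed. For every $q$, the map
\[
k^\times\times SL_n(k[\Delta^q])\to GL_n(k[\Delta^q])
\]
is surjective with finite kernel. So the morphism for $GL_n$ is the morphism for $SL_n$ tensored with $H_*(k^\times)$. This gives the claim for $SL_n$.
\end{proof}

\subsection{Degree $n+2$}

Let $K$ be a valued field as in Section~\ref{sec:norms}, with $\dim(\Gamma\otimes\Q)\geq n$. Choose $a_1,\dots,a_n\in K^\times$ and classes $\xi_i\in H^1(T,\Q)=\operatorname{Hom}(\Gamma,\Q)$ with $\xi_i(v(a_j))=\delta_{ij}$. Put
\[
p_j=e(\xi_1\cdots\xi_j),\qquad \Theta=e(\xi_1\xi_2,\ \xi_1,\xi_2,\dots,\xi_n).
\]
The class $\Theta$ has degree $n+2$ and has $n+1$ arguments. By Proposition~\ref{prop:e}(1), it vanishes on the image of $H_{n+2}(GL_n(K),\Q)$.

\begin{lemma}\label{lem:p}
For $1\leq j\leq n$, the class $p_j$ is nonzero on the Hurewicz image of $K_j(K)$.
\end{lemma}

\begin{proof}
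It is nonzero on $a_1\wedge\dots\wedge a_j\in H_j(GL_1(K),\Q)$. By Proposition~\ref{prop:e}(2), it vanishes on products of classes of positive degree. By the Milnor--Moore theorem, these products and $K_j(K)$ span $H_j(GL_\infty(K),\Q)$.
\end{proof}

\begin{proposition}\label{prop:theta}
Let $f\colon S^2\times S^n\to BGL_\infty(K)^+$ restrict to $x\in K_2(K)$ and $y\in K_n(K)$ on the two factors. Then
\[
\Theta\bigl(f_*[S^2\times S^n]\bigr)=(-1)^{n-1}\,n\,(n-2)!\;p_2(x)\,p_n(y).
\]
\end{proposition}

\begin{proof}
Use the same letters for the Hurewicz images of $x$ and $y$. The classes $f_*[S^2\times S^n]$ and $x\times y$ both have reduced coproduct $x\otimes y+y\otimes x$, so their difference is primitive. The product of all arguments of $\Theta$ is zero, because $\xi_1^2=0$. By Proposition~\ref{prop:e}(3), $\Theta$ therefore vanishes on primitive classes. It remains to compute $\Theta(x\times y)$.

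In Proposition~\ref{prop:e}(2), the arguments evaluated on $x$ must have total degree $2$. So they are either the single argument $\xi_1\xi_2$ or a pair $\xi_i,\xi_j$. The first choice contributes
\[
p_2(x)\cdot(-1)^{n-1}(n-1)!\,p_n(y).
\]
For a pair, the product of the remaining arguments vanishes unless $\{i,j\}=\{1,2\}$. That pair has Koszul sign $+1$ and contributes
\[
(-p_2(x))\cdot(-1)^{n-2}(n-2)!\,p_n(y).
\]
Adding the two contributions gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}(2) and (3)]
(2) The field $k$ contains $\mathbb{F}_p(t_1,\dots,t_n)$ or $\Q(t_1,\dots,t_{n-1})$. Each of these has a real valuation whose value group has rank $n$: give the $t_i$ independent values, and in the second case start from a $p$-adic valuation. Real valuations extend to arbitrary overfields. So the preceding discussion applies to $K=k$.

By Lemma~\ref{lem:p} and Proposition~\ref{prop:stab}(1), there are $x\in\pi_2(X_n)$ and $y\in\pi_n(X_n)$ with $p_2(x)p_n(y)\neq0$. The Whitehead product $[x,y]$ vanishes in the H-space $X_\infty$. By Proposition~\ref{prop:stab}(1) it is torsion, and after replacing $x$ by a multiple it is zero. Then $x\vee y$ extends to a map $S^2\times S^n\to X_n$. Let $u\in H_{n+2}(X_n,\Z)$ be the image of the fundamental class.

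By Proposition~\ref{prop:theta}, the image of $u$ in $H_{n+2}(GL_\infty(k),\Q)$ is not killed by $\Theta$. Hence it does not come from $GL_n(k)$. This proves (2) for both groups.

(3) Apply this construction to $k_1=\Q(\sqrt{-1})(a_1,\dots,a_n)$, with the monomial valuation for which the $v(a_i)$ are linearly independent over $\Q$. Then $\Gamma\cong\Z^n$ and the $\xi_i$ are integral. So $\Theta(u)$ is a nonzero integer, which we fix once for each $n$. The monomial valuation of $k=k_0(a_1,\dots,a_n)$ extends that of $k_1$ and has the same value group. Hence $\Theta$ takes the same value on the image of $u$ over $k$. If $\ell$ does not divide this integer, Proposition~\ref{prop:e}(1) with $A=\Z/\ell$ shows that the reduction of $u$ does not come from $GL_n(k)$.
\end{proof}

\section{Whitehead products in unstable K-theory}\label{sec:K}

Hutchinson and Wendt compare Quillen's unstable groups $\pi_i(BSL_n(k)^+)$ with the Karoubi--Villamayor groups $\pi_i(X_n)$ in the case $n=2$. The class $\Theta$ gives a comparison in every rank.

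\begin{corollary}
Let $n\geq2$, and let $k$ be a field of Kronecker dimension at least $n$.
\begin{enumerate}
\item There are $x\in\pi_2(BSL_n(k)^+)$ and $y\in\pi_n(BSL_n(k)^+)$ whose Whitehead product has infinite order. In particular, the map $\pi_{n+1}(BSL_n(k)^+)\to K_{n+1}(k)$ is not rationally injective.
\item Suppose also that $k$ is algebraically closed of characteristic $\neq2$. Then $\pi_i(BSL_n(k)^+)\otimes\Q\to\pi_i(X_n)\otimes\Q$ is bijective for $i\leq n$. For $i=n+1$, it is surjective but not injective.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \cite{Sch}, $H_i(SL_\infty(k),SL_n(k);\Z)=0$ for $i\leq n$. Both plus constructions are simply connected, so $\pi_i(BSL_n(k)^+)\to K_i(k)$ is surjective for $2\leq i\leq n$. By Lemma~\ref{lem:p}, we can choose $x$ and $y$ with $p_2(x)p_n(y)\neq0$. Suppose that $[x,y]$ is torsion. As in the previous proof, we would obtain a class in $H_{n+2}(SL_n(k),\Q)$ on which $\Theta$ is nonzero. This contradicts Proposition~\ref{prop:e}(1).

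(2) Bijectivity and surjectivity follow from Theorem~\ref{thm:main1}(1) and the rational Whitehead theorem. The product $[x,y]$ becomes torsion in $\pi_{n+1}(X_n)$ by Proposition~\ref{prop:stab}(1).
\end{proof}

\section{Residues and the propagation of unstable classes}\label{sec:res}

In this section we refine the spectrum so that it records residue spaces as well as their dimensions. Let $k$ be a field in which the prime $\ell$ is invertible. From now on, all homology has coefficients in $\Z/\ell$.

Let $K=k(a_1,\dots,a_m)$, with the monomial valuation for which the numbers $\gamma_i=v(a_i)$ are linearly independent over $\Q$. The residue field is $k$, and the $\gamma_i$ form a basis of $\Gamma$. We write $t^\gamma$ for the monomial of value $\gamma$. We also regard $\gamma_i$ as a class in $H_1(T)$.

\subsection{The residue homomorphism}

For a set $S$, let $\cV^k_r(S)$ be the following groupoid. Its objects are the $r$-dimensional subspaces $W\subset k^\infty$ with a grading $W=\bigoplus_{s\in S}W_s$. Its morphisms are the graded isomorphisms. Its components are indexed by $\SP^r(S)$. A map $S\to S'$ acts by adding up summands, so $\cV^k_r(T)$ is a simplicial groupoid.

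Let $N=n+m$. Define
\[
\mu\colon BGL_n(k)\times T^m\longrightarrow\cV^k_N(T)
\]
by placing, at the point $(x_1,\dots,x_m)$, the space $k^n$ in degree $0$ and the line $ke_{n+i}$ in degree $x_i$.

\begin{proposition}\label{prop:res}
There is a homomorphism $\rho\colon H_*(GL_N(K))\to H_*(\cV^k_N(T))$, natural in $k$, such that for all $z\in H_*(GL_n(k))$
\[
\rho\bigl(z\times[a_1]\times\dots\times[a_m]\bigr)=\mu_*(z\times\gamma_1\times\dots\times\gamma_m).
\]
\end{proposition}

\begin{proof}
Put $G=GL_N(K)$, and write $\sslash G$ for action groupoids.

\emph{Step 1: split simplices.} Let $\widetilde\cN_q$ be the set of families $(M_w)_{w\in\R^{q+1}}$ of $k$-subspaces of $K^N$ with two properties:
\begin{itemize}
\item $M_{w+\gamma}=t^\gamma M_w$ for all $\gamma\in\Gamma$;
\item as $w$ runs through representatives modulo $\Gamma$, the union of $k$-bases of the $M_w$ is a $K$-basis of $K^N$.
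\end{itemize}
Simplicial operators act by adding up subspaces. Such a family defines a simplex of $\cN$: the basis above is adapted, and $\alpha_r$ takes the value $w_r$ on $M_w\setminus0$. We obtain an equivariant map $\widetilde\cN\to\cN$.

The sum $M=\bigoplus M_w$ is a free $k[\Gamma]$-module, and it is unchanged by simplicial operators. The $k$-space $M\otimes_{k[\Gamma]}k$ is graded by $T_q$. Choosing a basis of this space for each $M$, we obtain a map of simplicial groupoids $\widetilde\cN\sslash G\to\cV_N^k(T)$. It is an equivalence in each degree, and it is independent of the choices up to natural isomorphism.

\emph{Step 2: reduced stabilizers.} Let $x=(\alpha_0,\dots,\alpha_q)$ be a simplex of $\cN$. Let $\cO_x$ be the ring of matrices $g$ with $\alpha_r(gu)\geq\alpha_r(u)$ for all $r$ and all $u\neq0$. Let $I_x$ be the ideal defined by the strict inequalities. The stabilizer of $x$ is $\cO_x^\times$. It contains $1+I_x$, with quotient $(\cO_x/I_x)^\times$.

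Let $\cQ_q$ be the quotient of $\cN_q\sslash G$ in which morphisms with source $x$ are taken modulo $1+I_x$. We have $I_x\subseteq I_{x'}$ whenever $x'$ is a face or degeneracy of $x$. So $\cQ$ is a simplicial groupoid.

We claim that $\widetilde\cN_q\sslash G\to\cQ_q$ is a homology isomorphism. The components of both sides are indexed by $\SP^N(T_q)$. Given an object of $\widetilde\cN_q$ over $x$, choose a basis $(e_b)$ with $e_b\in M_{w^b}$, where $w^b=w^c$ whenever the two are congruent modulo $\Gamma$. Put $\nu_{bc}=\max_r(w^c_r-w^b_r)$. Then $\cO_x$ is defined by $v(g_{bc})\geq\nu_{bc}$, and $I_x$ by the strict inequalities. Hence $\cO_x/I_x$ has the $k$-basis
\[
\epsilon_{bc}=t^{\nu_{bc}}E_{bc}\qquad(\nu_{bc}\in\Gamma).
\]
The $\epsilon_{bc}$ with $w^b=w^c$ span a product of matrix algebras. Its unit group is the stabilizer of $(M_w)$. Let $J$ be the span of the other $\epsilon_{bc}$.

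Suppose that $\epsilon_{b_0b_1}\cdots\epsilon_{b_{p-1}b_p}\neq0$ and $w^{b_0}=w^{b_p}$. Then $\sum_i\nu_{b_ib_{i+1}}=0$. This forces each $w^{b_{i+1}}-w^{b_i}$ to be the constant vector $\nu_{b_ib_{i+1}}\in\Gamma$, and hence to be zero. It follows that $J$ is a nilpotent ideal. The group $1+J$ has a finite normal series whose quotients are $k$-vector spaces, so it is $\Z/\ell$-acyclic. This proves the claim.

\emph{Step 3: conclusion.} Using Proposition~\ref{prop:contr}, define $\rho$ as the composite
\[
H_*(G)\cong H_*(\cN\sslash G)\to H_*(\cQ)\cong H_*(\widetilde\cN\sslash G)\cong H_*(\cV^k_N(T)).
\]
All the maps are compatible with extension of $k$.

Let $GL_n(k)\times\Gamma^m$ act on $K^N$ through the matrices $\operatorname{diag}(g,t^{\delta_1},\dots,t^{\delta_m})$. There is an equivariant map $E(\R)^m\to\widetilde\cN$. It sends $(w^1,\dots,w^m)$ to the family with $k^n$ in degree $0$ and $e_{n+i}$ in degree $w^i$. Hence $B(GL_n(k)\times\Gamma^m)\to BG$ factors through $\widetilde\cN\sslash G$, and the resulting map to $\cV^k_N(T)$ is $\mu$. This gives the formula.
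\end{proof}

\subsection{Propagation}

Stabilization can kill an unstable class. The next theorem shows that, for classes of minimal rank, multiplication by new variables does not.

\begin{theorem}\label{thm:propagate}
Let $k\subseteq L$ be fields in which $\ell$ is invertible. Assume that $H_*(GL_r(k))\to H_*(GL_r(L))$ is bijective for all $r<n$. Let $z\in H_d(GL_n(L))$ be a class that does not come from $GL_n(k)$. Then, for every $m\geq1$, the class
\[
z\times[a_1]\times\dots\times[a_m]\in H_{d+m}\bigl(GL_{n+m}(L(a_1,\dots,a_m))\bigr)
\]
does not come from $GL_{n+m}(k(a_1,\dots,a_m))$.
\end{theorem}

\begin{proof}
For a set $S$, let $B_r(S)$ be the relative chain complex of the pair $(\cV^L_r(S),\cV^k_r(S))$. It is the direct sum of complexes $B(D)$, one for each $D\in\SP^r(S)$. By Proposition~\ref{prop:res}, it suffices to show that $\mu_*(z\times\gamma_1\times\dots\times\gamma_m)$ is nonzero in the homology of the total complex of $B_N(T)$.

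Define a functor $\Psi$ from sets to chain complexes. It is the quotient of
\[
B_n(S)\otimes\Z/\ell[\SP^m(S)]
\]
by the summands $B(D_1)\otimes[D_2]$ in which the supports of $D_1$ and $D_2$ meet. These summands form a subfunctor.

Define $\phi\colon B_N(S)\to\Psi(S)$ on $B(D)$ as a sum over all decompositions $D=D_1+D_2$ with disjoint supports and $|D_1|=n$. The term for $(D_1,D_2)$ is induced by passing to the part of a graded space supported on $D_1$, and it has second factor $[D_2]$. The map $\phi$ is natural in $S$. Indeed, for $f\colon S\to S'$, the decompositions of $fD$ with disjoint supports correspond bijectively to those decompositions of $D$ whose supports stay disjoint under $f$.

Let $\Psi_1\subseteq\Psi$ be the subfunctor on which $D_1$ is supported at a single point. If $D_1$ has at least two points, all its multiplicities are less than $n$. Then $B(D_1)$ is acyclic, by the hypothesis and the K\"unneth formula. So $\Psi_1(T)\to\Psi(T)$ is a quasi-isomorphism. Moreover
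\[
\Psi_1(S)=B_n(\mathrm{pt})\otimes\Phi(S),\qquad
\Phi(S)=\Z/\ell[S\times\SP^m(S)]\big/\langle(s,D):s\in D\rangle.
\]

We now compute $\phi\circ\mu$ at a point $(x_1,\dots,x_m)$. Consider a term in which $D_1$ does not contain $0$. It sends every element of $GL_n(L)$ to the identity of a space defined over $k$, so it vanishes in the relative complex. If $D_1$ contains $0$, then $D_1=n[0]$ and no $x_i$ equals $0$. Therefore
\[
\phi_*\mu_*(z\times\gamma_1\times\dots\times\gamma_m)=\bar z\otimes\delta .
\]
Here $\bar z$ is the image of $z$ in $H_d(GL_n(L),GL_n(k))$, which is nonzero. The class $\delta\in H_m(\Phi(T))$ is the image of $\gamma_1\times\dots\times\gamma_m$ under $(x_i)\mapsto(0,\sum[x_i])$.

It remains to show that $\delta\neq0$. Since $T$ is a simplicial abelian group, we can define a simplicial map
\[
\Bigl(s,\sum_i[x_i]\Bigr)\longmapsto\tau_m\Bigl(\sum_i[x_i-s]\Bigr).
\]
It vanishes when some $x_i$ equals $s$, so it is defined on $\Phi(T)$. It sends $\delta$ to
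\[
\sum_{\pi\in S_m}\pm\,\gamma_{\pi1}\otimes\dots\otimes\gamma_{\pi m}\in H_1(T)^{\otimes m}=H_m(T^{\wedge m}).
\]
This is nonzero, because the $\gamma_i$ form a basis of $H_1(T)$.
\end{proof}

\section{On the Friedlander--Milnor conjecture}\label{sec:FM}

To deduce Theorem~\ref{thm:main2}, we first reduce the conjecture to invariance under field extensions. Criteria of this kind go back to Friedlander--Mislin and Jardine; see \cite[Chapter 5]{Kn}. We include a proof of the form we need.

Note that $H_*(GL_n(k))\to H_*(GL_n(L))$ is injective whenever $k$ is algebraically closed. This is because $L$ is a filtered union of finitely generated $k$-algebras, each of which has a $k$-point.

\begin{lemma}\label{lem:inv}
Fix $n$. Suppose that $H_*(GL_n(k))\to H_*(GL_n(L))$ is surjective for every extension $k\subseteq L$ of algebraically closed fields of characteristic $\neq\ell$. Then the Friedlander--Milnor conjecture holds for $GL_n$ with coefficients $\Z/\ell$.
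\end{lemma}

\begin{proof}
The comparison map in cohomology is injective, as one sees on the torsion of the diagonal torus. It is bijective over $\Fb_p$ for $p\neq\ell$ \cite{Q,FM}. This settles positive characteristic.

In characteristic $0$, it suffices to bound $\dim H_d(GL_n(\Omega))$ by $\dim H_d(BU(n))$ for one algebraically closed field $\Omega$. Let $\Omega$ be a nonprincipal ultraproduct of the fields $\Fb_p$. We will show that $H_d(GL_n(\Omega))$ injects into the ultraproduct of the groups $H_d(GL_n(\Fb_p))$. The \emph{length} of a chain is its number of simplices. Below, ``bounded'' means bounded independently of $p$, for almost all $p$.

By hypothesis, every cycle over $\Omega$ is homologous to one of the countably many cycles over $\overline{\Q}$. Countable saturation and \L o\'s's theorem then give the following statement for each $j$ and $s$. Over $\Fb_p$, there is a bounded list of $j$-cycles of bounded length, such that every $j$-cycle of length at most $s$ differs from a member of the list by the boundary of a chain of bounded length.

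We construct linear maps $h$ and $r$ on the bar complex of $GL_n(\Fb_p)$, in degrees $j\leq d+1$, with $\partial h+h\partial=1-r$. We require that $h(\sigma)$ has bounded length for each simplex $\sigma$, and that the image of $r$ is spanned by a bounded number of chains of bounded length.

Assume that $h$ and $r$ are defined below degree $j$. For a $j$-simplex $\sigma$, the chain $u_\sigma=\sigma-h\partial\sigma$ has bounded length and has boundary $r\partial\sigma$. This boundary takes a bounded number of values. For each value $b$, fix a simplex $\sigma_b$ giving it. If $r\partial\sigma=b$, write
\[
u_\sigma-u_{\sigma_b}=c_\sigma+\partial h(\sigma),
\]
with $c_\sigma$ in the list and $h(\sigma)$ of bounded length. Put $r(\sigma)=u_{\sigma_b}+c_\sigma$. This completes the induction.

If a $d$-cycle $z$ of bounded length equals $\partial w$, then $z=\partial(hz+rw)$. The chain $hz+rw$ has bounded length. This proves the injectivity we wanted.
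\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Suppose that the conjecture fails for some general linear group. By Lemma~\ref{lem:inv}, there are an extension $k\subseteq L$ of algebraically closed fields of characteristic $\neq\ell$ and a class $z\in H_d(GL_n(L))$ that does not come from $k$. Choose $n$ minimal among all such extensions and all degrees. Then the hypothesis of Theorem~\ref{thm:propagate} holds.

The class $z$ is defined over a subfield of finite transcendence degree over $k$. Passing to one step in a tower of algebraically closed fields, we may assume that $L/k$ has transcendence degree one. Then $z$ is the value at the generic point $\eta\in C(L)$ of a class $\tilde z\in H_d(GL_n(k[C]))$, where $C$ is a smooth connected affine curve over $k$. Choose a point $x\in C(k)$.

For $m\geq1$, put $F=L(a_1,\dots,a_m)$ and
\[
\zeta=\tilde z\times[a_1]\times\dots\times[a_m]\in H_{d+m}\bigl(GL_{n+m}(F[C])\bigr).
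\]
The value of $\zeta$ at $x$ comes from $k(a_1,\dots,a_m)$. By Theorem~\ref{thm:propagate}, its value at $\eta$ does not. So $R(N,N+c)$ fails for $c=d-n$ and every $N>n$. We have $c\geq1$, because $R(N,i)$ holds for $i\leq N$. This contradicts the assumption.
\end{proof}

\end{document}
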